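# Planar correspondences by shearing

Claude

*Autonomous unpublished manuscript*

### Abstract

We give a short proof of Huh's description of the integral homology classes of irreducible surfaces in $\mathbb{P}^2\times\mathbb{P}^2$. The surfaces are obtained from explicit parametrizations by repeated use of one birational transformation of the ambient space.

## 1. Introduction

Surfaces in $\mathbb{P}^2\times\mathbb{P}^2$, classically called *planar correspondences*, generalize the graphs of rational maps of the plane. The homology class of such a surface is given by three integers. De Jonquières showed that plane Cremona transformations exist in every degree $b\geqslant 1$, which accounts for the triples $(1,b,1)$ [DeJ64]. The complete list of triples was found by Huh [Huh13].

We work over an algebraically closed field $k$ of any characteristic, and all varieties are reduced and irreducible. Our purpose is to give a simpler proof of Huh's result.

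**Theorem 1** (Huh). *Let $a,b,c$ be integers. There is a subvariety $S\subseteq\mathbb{P}^2\times\mathbb{P}^2$ with*

$$[S]=a[\mathbb{P}^2\times\mathbb{P}^0]+b[\mathbb{P}^1\times\mathbb{P}^1]+c[\mathbb{P}^0\times\mathbb{P}^2]\in A_2(\mathbb{P}^2\times\mathbb{P}^2)$$

*exactly in the following cases:*

*(i) $a\geqslant 0$, $b>0$, $c\geqslant 0$, and $b^2\geqslant ac$.*

*(ii) $(a,b,c)$ is $(1,0,0)$ or $(0,0,1)$.*

When $S$ exists, we call $(a,b,c)$ its *multidegree* and say that the triple is *representable*. If $H_1,H_2$ are the pull-backs of the class of a line from the two factors, then

$$a=H_1^2\cdot[S],\qquad b=H_1H_2\cdot[S],\qquad c=H_2^2\cdot[S].$$

Exchanging the factors exchanges $a$ and $c$.

That no other triples occur is classical. We recall the reasons, following [Huh13, Section 1].

(1) The numbers $a,b,c$ are nonnegative, because $|H_1|$ and $|H_2|$ have no base points.

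(2) We have $b^2\geqslant ac$.

Assume $a>0$, and let $D_1,D_2$ be the pull-backs of $H_1,H_2$ to a resolution of singularities of $S$ [Lip78]. By the Hodge index theorem, divisors $D,E$ on a smooth projective surface with $D^2>0$ and $D\cdot E=0$ satisfy $E^2\leqslant 0$ [Har77, Theorem V.1.9 and Remark V.1.9.1]. For $D=D_1$ and $E=aD_2-bD_1$, this reads $a(ac-b^2)\leqslant 0$.

(3) If $b=0$, then we are in case (ii).

By (2) and symmetry we may assume $c=0$, so that $(H_1+H_2)H_2\cdot[S]=0$. As $H_1+H_2$ is ample, a general member of $|H_2|$ cannot cut $S$ in a curve, and so it misses $S$. The image of $S$ in the second plane then misses a line and must be a point. Hence $S=\mathbb{P}^2\times\mathbb{P}^0$.

The substance of the theorem is the existence of $S$ in case (i). Huh's construction has three parts. A descent on the binary quadratic form with coefficients $a,2b,c$ reduces the numerical problem to the range $a+c\leqslant 2b$. De Jonquières' results on plane curves with assigned base points then lead to two base-point-free linear systems on a general blowup of the plane, each birational onto its image, with intersection numbers $a,b,c$. Finally, a lemma on general linear projections brings the surface into $\mathbb{P}^2\times\mathbb{P}^2$ without losing birationality. The last point is essential, since a map of degree $e$ onto its image would represent only $(a/e,b/e,c/e)$.

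Soprunov and Soprunova later obtained base-point-free divisors with the same intersection numbers on toric surfaces, using a similar descent and four families of lattice hexagons [SS24, Theorem 4.2 and Section 5.2]. To deduce Theorem 1 from their result, one must still map the surface birationally into $\mathbb{P}^2\times\mathbb{P}^2$. For representability up to a multiple, which is known more generally, see [Huh12, HHM+25] and the survey [Huh26].

We keep Huh's descent, but perform it on surfaces which already lie in $\mathbb{P}^2\times\mathbb{P}^2$. The observation is that each step of the descent is reversed by the map

$$(x,y)\longmapsto(x,xy),$$

where the product is taken coordinatewise. This map is birational on the whole ambient space, so no projection argument is needed. The surfaces at the bottom of the descent can be written down, and their multidegrees are degrees of polynomials in one variable. The construction uses no blowups, no linear systems with assigned base points, no mixed volumes, and no Bertini theorem.

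Section 2 treats the birational map, and Section 3 the explicit surfaces. Theorem 1 is deduced in Section 4. Section 5 comments on higher dimensions.

## 2. The shear transformation

**Definition 2.** Given homogeneous coordinates $X_0,X_1,X_2$ and $Y_0,Y_1,Y_2$ on the two planes, the *shear* is the rational map

$$\sigma:\mathbb{P}^2\times\mathbb{P}^2\dashrightarrow\mathbb{P}^2\times\mathbb{P}^2,\qquad (X,Y)\longmapsto\big(X,\,[X_0Y_0:X_1Y_1:X_2Y_2]\big).$$

The second component is the familiar Hadamard product of two points; see, for example, [BCK16]. On the torus $T$ where all six coordinates are nonzero, $\sigma$ is an automorphism, with inverse given by coordinatewise division.

**Proposition 3.** *If $(a,b,c)$ is representable, then so is $(a,\ a+b,\ a+2b+c)$.*

*Proof.* Let $S$ have multidegree $(a,b,c)$. Choose general pairs of linear forms $(X_0,Y_0)$, $(X_1,Y_1)$, $(X_2,Y_2)$, one pair after another. They give coordinates on the two planes, and $S$ meets the corresponding torus $T$. A general product $X_iY_i$ is nonzero at finitely many prescribed points, so it does not vanish identically on any component of a given closed set. Each of the equations

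$$X_0Y_0=0,\qquad X_1Y_1=0,\qquad X_2Y_2=0,$$

imposed in turn on $S$, therefore lowers the dimension, and the three have no common solution on $S$.

It follows that $f:=\sigma|_S$ is a regular map, with

$$f^*H_1=H_1|_S,\qquad f^*H_2=(H_1+H_2)|_S.$$

Since $S$ meets $T$, the map $f$ is birational onto its image. By the projection formula [Ful98, Proposition 2.5(c)], the multidegree of $f(S)$ is

$$\Big(H_1^2\cdot[S],\ \ H_1(H_1+H_2)\cdot[S],\ \ (H_1+H_2)^2\cdot[S]\Big)=(a,\ a+b,\ a+2b+c).\qquad\square$$

## 3. Surfaces with explicit parametrizations

This section supplies the surfaces to which the shear will be applied.

**Proposition 4.** *Let $a,b,c$ be integers with $0\leqslant a\leqslant c$ and $b>0$. If $a=0$ or $a+c\leqslant 2b$, then $(a,b,c)$ is representable.*

We first record the standard way of reading a multidegree from a parametrization.

**Lemma 5.** *Let $U$ be a nonempty open subset of $\mathbb{A}^2$, and let $\varphi=(x_1,x_2,y_1,y_2):U\to\mathbb{A}^2\times\mathbb{A}^2$ be a regular map which is birational onto its image. Let $S$ be the closure of the image in $\mathbb{P}^2\times\mathbb{P}^2$. For general $\alpha,\beta,\gamma,\delta\in k$, the entries of the multidegree of $S$ are, in order, the lengths of the subschemes of $U$ defined by*

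$$
\begin{aligned}
&\text{(A)}\quad x_1=\alpha, && x_2=\beta,\\
&\text{(B)}\quad x_1=\alpha x_2+\beta, && y_2=\gamma y_1+\delta,\\
&\text{(C)}\quad y_1=\gamma, && y_2=\delta.
\end{aligned}
$$

*Proof.* Each system describes the intersection of two general divisors taken from $|H_1|$ or $|H_2|$. The map $\varphi$ is an isomorphism over a dense open subset $V\subseteq S$. Since the linear systems have no base points, the two divisors have only finitely many common points on $S$, and none on $S\setminus V$, which has dimension at most one. On the smooth surface $V$, intersection multiplicities are lengths. $\square$

Shrinking $U$ does not change $S$, so each count may be made on whichever open set is convenient.

*Proof of Proposition 4.* Let $s,t$ be coordinates on $\mathbb{A}^2$. If $a=0$, take the embedding

$$x_1=t,\qquad x_2=0,\qquad y_1=s,\qquad y_2=s^b+t^c.$$

System (A) has no solution, (B) reduces to $s^b+\beta^c=\gamma s+\delta$, and (C) reduces to $t^c=\delta-\gamma^b$. The multidegree is $(0,b,c)$.

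Now let $1\leqslant a\leqslant c$ and $a+c\leqslant 2b$. Then $m:=b-a$ is nonnegative and $c\leqslant b+m$, so there are integers $p,q$ with

$$c=p+q,\qquad 0\leqslant p\leqslant b,\qquad 0\leqslant q\leqslant m.$$

Define $\varphi$ by

$$x_1=s+t,\qquad x_2=t^a,\qquad y_1=st^m,\qquad y_2=t^p+st^{m-q}.$$

We check that $\varphi$ is birational onto its image. Let $R\subseteq k[s,t]$ be the subalgebra generated by these four polynomials. Since $t^a=x_2$ and $s=x_1-t$, the ring $k[s,t]$ is a finite $R$-module. The maximal ideal $\mathfrak{n}\subset R$ of the point $\varphi(0,1)$ contains

$$t^a-1,\qquad st^m,\qquad s+t-1.$$

In $k[s,t]/\mathfrak{n}k[s,t]$, the first element makes $t$ a unit, the second then gives $s=0$, and the third gives $t=1$. The quotient is thus spanned by $1$, and Nakayama's lemma yields $R_{\mathfrak{n}}=k[s,t]_{\mathfrak{n}}$. Hence $R$ has fraction field $k(s,t)$, as required.

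It remains to eliminate $s$ from the three systems of Lemma 5.

(A) We get $s=\alpha-t$ and $t^a=\beta$. The length is $a$.

(B) The first equation gives $s=\alpha t^a-t+\beta$, of degree $a$ in $t$. After this substitution, $y_1$ has degree $a+m=b$ and $y_2$ has degree at most $b$. So $\gamma y_1+\delta-y_2$ has degree $b$, and the length is $b$.

(C) We count on the open set $t\neq 0$. There $s=\gamma t^{-m}$, and the second equation becomes $t^{p+q}-\delta t^q+\gamma=0$. This polynomial has degree $c$ and nonzero constant term, so the length is $c$. $\square$

## 4. Proof of Theorem 1

The descent below is the one in [Huh13, Proposition 6], and is a step in the classical reduction of binary quadratic forms.

*Proof of Theorem 1.* Necessity was shown in Section 1, and the triples in (ii) are represented by $\mathbb{P}^2\times\mathbb{P}^0$ and $\mathbb{P}^0\times\mathbb{P}^2$. We treat the triples in (i) by induction on $b$.

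By symmetry we may assume $a\leqslant c$, and by Proposition 4 we may assume $a>0$ and $a+c>2b$. From $a^2\leqslant ac\leqslant b^2$ we get $a\leqslant b$. Equality would force $a=b=c$, contrary to $a+c>2b$. Thus

$$(a,\ b-a,\ a+c-2b)$$

is a triple of positive integers with middle entry less than $b$. It satisfies (i), because

$$(b-a)^2-a(a+c-2b)=b^2-ac\geqslant 0.$$

By induction it is representable, and Proposition 3 carries it to $(a,b,c)$. $\square$

*Example* 6. The triple $(3,7,16)$ descends to $(3,4,5)$, which is the multidegree of the surface parametrized by

$$(s,t)\longmapsto\big((s+t,\ t^3),\ (st,\ t^4+s)\big).$$

One shear in general coordinates turns this into a surface of multidegree $(3,7,16)$.

*Example* 7. The triple $(1,b,1)$ needs no shear. With $p=1$ and $q=0$, the surface of Proposition 4 is, up to linear changes of coordinates, the graph of $(s,t)\mapsto(st^{b-1},t)$. This is a De Jonquières transformation of degree $b$.

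*Remark* 8. The surfaces of Section 3 are rational, and the shear preserves their birational type. As with Huh's construction, the representing surfaces are therefore rational.

## 5. Further discussion

The shear is available in every dimension. For a subvariety $Z\subseteq\mathbb{P}^n\times\mathbb{P}^n$ of dimension $r$, write $e_i(Z)=H_1^{r-i}H_2^i\cdot[Z]$, where $H_1,H_2$ are the two hyperplane classes.

**Proposition 9.** *If $r\leqslant n$, then $Z$ is birational to a subvariety $Z'\subseteq\mathbb{P}^n\times\mathbb{P}^n$ with*

$$e_i(Z')=\sum_{j=0}^{i}\binom{i}{j}e_j(Z),\qquad 0\leqslant i\leqslant r.$$

*Proof.* In general coordinates, $Z$ meets the torus, and the $n+1$ products $X_iY_i$ have no common zero on $Z$ because $n+1>r$. As in Proposition 3, the image $Z'$ of $Z$ under the shear is birational to $Z$ and satisfies $e_i(Z')=H_1^{r-i}(H_1+H_2)^i\cdot[Z]$. $\square$

Huh conjectured that, apart from degenerate cases, log-concavity also characterizes the multidegrees of threefolds in $\mathbb{P}^3\times\mathbb{P}^3$ [Huh13, Conjecture 19]. The descent of Section 4 does not extend directly to that setting, since undoing a shear can destroy log-concavity even when all entries stay positive. For instance, the log-concave sequence $(1,3,6,11)$ is the transform of $(1,2,1,1)$, which is not log-concave. For surfaces this is prevented by the invariance of $b^2-ac$.
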